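\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{A short proof of the collage bound on regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\`a and Woodroofe showed that if $\{E_1,\dots,E_c\}$ is a 2-collage in
a simple hypergraph with edge ideal $I\subseteq R$, then
$\reg(R/I)\le\sum_i(|E_i|-1)$. Their argument combines a double
induction with the subadditivity theorem of Kalai and Meshulam. We give
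a proof that needs neither: it is a single induction, using only the
Koszul complex and one short exact sequence. The proof also yields a
stronger bound. If a set $W$ of vertices misses at most one vertex of
each edge, then $\reg(R/I)$ is at most the size of a largest independent
subset of $W$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\dots,x_n]$ be a polynomial ring over an arbitrary field.
Every proper square-free monomial ideal of $R$ is the edge ideal of a
simple hypergraph on $V=\{x_1,\dots,x_n\}$, and one would like to read
bounds for its Castelnuovo--Mumford regularity from that hypergraph. For
the edge ideal $I$ of a graph, H\`a and Van Tuyl
\cite[Theorem 6.7]{HVT} bounded $\reg(R/I)$ by the matching number, and
Woodroofe \cite{Wo} noted that the size of any maximal matching will do.

H\`a and Woodroofe \cite{HW} found the extension to hypergraphs. They
call a set $\{E_1,\dots,E_c\}$ of edges a \emph{2-collage} if every edge
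$E$ satisfies $|E\setminus E_i|\le1$ for some $i$. The purpose of this
note is to give a short and self-contained proof of their main theorem.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{HW}}]\label{thm:collage}
If $I\subseteq R$ is the edge ideal of a simple hypergraph $\cH$, then
every 2-collage $\{E_1,\dots,E_c\}$ of $\cH$ satisfies
\[
\reg(R/I)\le\sum_{i=1}^{c}\bigl(|E_i|-1\bigr).
\]
In particular, $\reg(R/I)\le(d-1)c$ when all edges have $d$ vertices.
\end{thm}

The proof in \cite{HW}, which is the only earlier one that we know, has
two parts. The first is the case $c=1$. Khosh-Ahang and Moradi
\cite{KAM} found a gap in the original treatment of this case, and the
corrigendum \cite{HWc} closes it by a double induction together with an
auxiliary bound on regularity. The second part passes to general $c$ by
means of the theorem of Kalai and Meshulam \cite{KM} that
$\reg(R/\sum_j I_j)\le\sum_j\reg(R/I_j)$ for square-free monomial ideals
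$I_j$. That theorem is a substantial result, proved topologically in
\cite{KM} and algebraically by Herzog \cite{He}.

Both parts become unnecessary if one works with the union of the edges
in the collage, rather than with one edge at a time. For $W\subseteq V$,
write $\alpha_{\cH}(W)$ for the largest size of a subset of $W$ that
contains no edge of $\cH$. We prove:

\begin{thm}\label{thm:W}
If $I\subseteq R$ is the edge ideal of a simple hypergraph $\cH$, and if
$W\subseteq V$ satisfies $|E\setminus W|\le1$ for every edge $E$, then
$\reg(R/I)\le\alpha_{\cH}(W)$.
\end{thm}

Theorem~\ref{thm:collage} follows from the case $W=E_1\cup\dots\cup E_c$
by a one-line count. Other choices of $W$ can give much better bounds.

The tool in our proof is the standard comparison of $I$ with $(I,v)$ and
$I:v$ for a variable $v$. It was applied to edge ideals of graphs by
Morey and Villarreal \cite{MV}, who treat the maximal matching bound in
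this way, and by Dao, Huneke and Schweig \cite{DHS}. Iterating it is
also a known technique. Maclagan and Smith \cite{MS} bound regularity by
splitting until only ideals generated by variables remain, and Kim and
Lew \cite[Section 3]{KL} bound collapsibility by splitting at all the
vertices of a prescribed set. What we add is the observation that
splitting on the vertices of a collage proves Theorem~\ref{thm:collage}
outright. We do not know of an earlier statement of
Theorem~\ref{thm:W}. Its closest relatives are the familiar case $W=V$
and the bounds for graphs of Woodroofe \cite{Wo} and of Seyed Fakhari
and Yassemi \cite{SY}; see Remark~\ref{rem:graphs}.

\medskip

Section~\ref{sec:notation} fixes notation and proves the two elementary
facts about regularity that we need. Theorems~\ref{thm:collage}
and~\ref{thm:W} are proved in Section~\ref{sec:proof}.
Section~\ref{sec:compare}, on which the proofs do not depend, compares
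Theorem~\ref{thm:W} with earlier bounds. The separate results of
\cite{HW} on vertex-decomposability and star packings are not considered
here.

\section{Notation and background}\label{sec:notation}

\subsection{Hypergraphs and edge ideals}

A \emph{simple hypergraph} $\cH$ on $V$ is a family of nonempty subsets
of $V$, its \emph{edges}, none of which contains another. A set of
vertices is \emph{independent} if it contains no edge. For
$\sigma\subseteq V$ put $x^\sigma=\prod_{v\in\sigma}v$, so that
$x^\emptyset=1$. The \emph{edge ideal} of $\cH$ is generated by the
monomials $x^E$, where $E$ runs over the edges. Thus $x^\sigma$ lies in
the edge ideal exactly when $\sigma$ is not independent.

\subsection{Regularity}

For a finitely generated graded $R$-module $M$, set
\[
\reg M=\max\{\,j-i : \Tor_i^R(M,k)_j\ne0\,\},
\]
with the convention that the zero module has regularity $-\infty$.

If $P$ is generated by a (possibly empty) set of variables, then $R/P$
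is minimally resolved by the Koszul complex on those variables, whose
$i$th term is generated in degree $i$. Hence
\begin{equation}\label{eq:koszul}
\reg(R/P)=0.
\end{equation}

Next, let $I$ be a homogeneous ideal and $v$ a variable. The short exact
sequence
\[
0\longrightarrow\bigl(R/(I:v)\bigr)(-1)\xrightarrow{\ \cdot v\ }R/I
\longrightarrow R/(I,v)\longrightarrow0
\]
induces exact sequences
\[
\Tor_i^R(R/(I:v),k)_{j-1}\longrightarrow\Tor_i^R(R/I,k)_j
\longrightarrow\Tor_i^R(R/(I,v),k)_j .
\]
If the middle term is nonzero, then so is one of the outer terms.
Therefore
\begin{equation}\label{eq:split}
\reg(R/I)\le\max\bigl\{\reg(R/(I:v))+1,\ \reg(R/(I,v))\bigr\}.
\end{equation}

\section{Regularity and collages}\label{sec:proof}

We phrase the induction in terms of ideals. The generators in the
following lemma need not be minimal, and the unit ideal is allowed.

\begin{lem}\label{lem:main}
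Let $I\subseteq R$ be an ideal, $W\subseteq V$ a set of variables, and
$a$ an integer. Suppose that
\begin{enumerate}
\item $I$ is generated by square-free monomials, each having at most one
variable outside $W$; and
\item $x^\sigma\in I$ for every $\sigma\subseteq W$ with $|\sigma|>a$.
\end{enumerate}
Then $\reg(R/I)\le a$.
\end{lem}

\begin{proof}
We use induction on $|W|$. There is nothing to prove if $I=R$, so assume
that $1\notin I$. Then $a\ge0$, by (2) with $\sigma=\emptyset$. If
$W=\emptyset$, then $I$ is generated by variables, and
\eqref{eq:koszul} applies.

Otherwise choose any $v\in W$, and put $W'=W\setminus\{v\}$. With $x^E$
running over the generators given by (1), we have
\[
(I,v)=(v)+\bigl(x^E : v\notin E\bigr)
\qquad\text{and}\qquad
I:v=\bigl(x^{E\setminus\{v\}}\bigr).
\]
Each generator displayed has at most one variable outside $W'$, so both
ideals satisfy (1) for $W'$. To check (2), let $\sigma\subseteq W'$. If
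$|\sigma|>a$, then $x^\sigma\in I\subseteq(I,v)$. If $|\sigma|>a-1$,
then $x^{\sigma\cup\{v\}}\in I$, that is, $x^\sigma\in I:v$. The
inductive hypothesis therefore gives
\[
\reg(R/(I,v))\le a\qquad\text{and}\qquad\reg(R/(I:v))\le a-1,
\]
and $\reg(R/I)\le a$ by \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Take $a=\alpha_{\cH}(W)$ in Lemma~\ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collage}]
Let $W=E_1\cup\dots\cup E_c$. By the definition of a 2-collage, each
edge has at most one vertex outside $W$. An independent set
$\sigma\subseteq W$ omits a vertex of each $E_i$, so
\[
|\sigma|\le\sum_{i=1}^c|\sigma\cap E_i|
\le\sum_{i=1}^c\bigl(|E_i|-1\bigr).
\]
Now apply Theorem~\ref{thm:W}.
\end{proof}

\begin{rem}
A collage is awkward to carry through an induction on vertices. Deleting
a vertex of $E_i$ destroys the edge $E_i$, while edges that depended on
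it may survive. Hypothesis (1) does not ask that $W$ be a union of
edges, and so it passes to both $(I,v)$ and $I:v$ for every $v\in W$.
The fact that the $E_i$ are edges is used only in the final count.
\end{rem}

\section{Comparison with earlier bounds}\label{sec:compare}

For a graph, the hypothesis of Theorem~\ref{thm:W} says that $W$ meets
every edge, that is, that $W$ is a vertex cover.

\begin{cor}\label{cor:graph}
If $I\subseteq R$ is the edge ideal of a graph $G$, then
$\reg(R/I)\le\alpha_G(W)$ for every vertex cover $W$ of $G$.
\end{cor}

\begin{rem}\label{rem:graphs}
If a vertex cover $W$ is a union of $s$ cliques, then
$\alpha_G(W)\le s$, and Corollary~\ref{cor:graph} gives
\cite[Theorem 2]{Wo}. If $W$ is the vertex set of a disjoint union of
$m$ edges and of cycles of lengths $\ell_1,\dots,\ell_t$, then
$\alpha_G(W)\le m+\sum_j\lfloor\ell_j/2\rfloor$, and we obtain
\cite[Theorem 3.7]{SY}. The original proofs of both results use the
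Kalai--Meshulam theorem.
\end{rem}

The difference between the bounds of Theorems~\ref{thm:collage}
and~\ref{thm:W} can be arbitrarily large.

\begin{example}
Consider the hypergraph with edges $\{x,y_i,z_i\}$ for $1\le i\le s$,
which appears in \cite[Section 3]{HW} and in \cite[Section 3]{KAM}. Its
edge ideal is $I=xJ\cong J(-1)$, where $J=(y_1z_1,\dots,y_sz_s)$ is a
complete intersection of $s$ quadrics. Hence $\reg(R/I)=s+1$. Distinct
edges $E,F$ have $|E\setminus F|=2$, so the only 2-collage consists of
all the edges, and Theorem~\ref{thm:collage} gives the bound $2s$.
Theorem~\ref{thm:W} with $W=\{x,y_1,\dots,y_s\}$ gives the exact value
$s+1$.
\end{example}

Finally, the usual whiskering construction shows that
Theorem~\ref{thm:W} is sharp for essentially every choice of the edges
inside $W$. For graphs, the value found below is known; see
\cite[Section 4]{Wo}.

\begin{example}
Let $\cK$ be any simple hypergraph on $W$ without one-element edges.
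Form $\cH$ by adding a new vertex $w'$ and an edge $\{w,w'\}$ for each
$w\in W$, and let $I$ be the edge ideal of $\cH$. Morey and Villarreal
\cite[Corollary 3.9]{MV} showed that $\reg(R/I)\ge\sum_j(|F_j|-1)$
whenever $F_1,\dots,F_\ell$ are pairwise disjoint edges whose union
contains no further edge. If $\sigma\subseteq W$ is independent, then
the edges $\{w,w'\}$ with $w\in\sigma$ have this property, so
$\reg(R/I)\ge|\sigma|$. Together with Theorem~\ref{thm:W}, this gives
$\reg(R/I)=\alpha_{\cH}(W)$.
\end{example}

\end{document}
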